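\documentclass[12pt,oneside]{amsart}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[scale=0.7]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title{A short proof that Meissner polyhedra have constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montejano and Rold\'an-Pensado showed that rounding one edge in each dual
pair of a Reuleaux polyhedron produces a body of constant width. We give a
short proof of their theorem, based on one observation about the plane
bisecting two points.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

The Reuleaux triangle has constant width, but the Reuleaux tetrahedron does
not, because its opposite edges are too far apart. More than a century ago,
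Meissner corrected this by rounding three of the six edges \cite{MS,YB}.
Montejano and Rold\'an-Pensado \cite[Theorem 4.1]{MR} proved that the same
surgery works on every three-dimensional Reuleaux polyhedron. The resulting
bodies are called Meissner polyhedra.

Their proof takes a diameter of the modified surface and sorts its endpoints
into vertices, edge points and three kinds of regular points. It follows the
normal chords in each case and ends with P\'al's completion theorem. Hynd
\cite{Hy} later described the body as the intersection of the balls centered
at the vertices and the unmodified edges. His proof studies spindles, the
boundary of this intersection, and then the endpoints of a diameter.
Recently, Mercado-Flores and Rold\'an-Pensado \cite[Lemma 5.1]{MFR} gave a
short criterion for such an intersection to have constant width. To apply it
one must first show that the centers lie on the boundary and that all other
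boundary points are smooth.

Here we bound the distance between two arbitrary points directly. If a point
of the polyhedron is too far from an edge, then it lies in every ball of the
given radius that contains the dual edge, so keeping either edge of each pair
is enough. The proof needs no normal chords, no smoothness of the modified
surface and no completion theorem. It does not even assume that the surgery
produces a closed surface.

We work in $R^3$ and scale all radii to $1$. The closed unit ball and the
unit sphere with center $x$ are $B(x)$ and $S(x)$, and
$B(A)=\bigcap_{x\in A}B(x)$ for $A\subset R^3$. The only fact about constant
width that we use is the following classical one (see \cite{Eg} or
\cite[Theorem 2.11]{Hy}).

\begin{theorem}\label{thm:classical}
A convex body $K$ with $K=B(K)$ has constant width $1$.
\end{theorem}

We take from \cite{Hy} the description of the body as an intersection of
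balls and the idea of applying Theorem \ref{thm:classical} to it. General
accounts of the subject can be found in \cite{CG,MMO}.

\section{Ball polyhedra}\label{sec:ball}

This section contains the observation on which the proof rests. It is a solid
version of the well-known fact that a unit ball contains the short unit arcs
joining any two of its points \cite{BLNP,KMP}.

\begin{lemma}\label{lem:bisector}
Let $A\subset S(a)$, and let $p\in B(a)$ be such that the segment
$\overline{ap}$ meets $\conv A$. Then every unit ball containing $A$
contains $p$.
\end{lemma}

\begin{proof}
Suppose that $A\subset B(z)$, where we may assume $z\neq a$. The half-space
of points at least as close to $z$ as to $a$ contains $\conv A$ but not $a$.
The segment $\overline{ap}$ enters this half-space and therefore ends in it.
Hence $d(p,z)\le d(p,a)\le 1$.
\end{proof}

Let $X$ be a finite set of at least three points such that the \emph{ball
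polyhedron} $\Phi=B(X)$ has interior points and none of its balls is
redundant. Its \emph{faces} are the sets $\tau(x)=S(x)\cap\Phi$ with
$x\in X$. A point is \emph{singular} if it lies on at least two faces, in
which case $\Phi$ has more than one supporting plane there. The singular
points form a graph embedded in $\bd\Phi$ whose \emph{edges} are circular
arcs, and whose \emph{vertices} are the points lying on at least three faces
\cite{KMP}. We write $\widetilde{ab}$ for an edge with endpoints $a$ and $b$.
The polyhedron is \emph{standard} if any two faces that meet do so in one
vertex or in one edge.

\begin{lemma}\label{lem:edges}
A unit ball containing all the singular points of $\Phi$ contains $\Phi$.
\end{lemma}

\begin{proof}
By convexity it suffices to consider a point $p$ of a face $\tau(a)$. This
face is contained in a second unit ball, hence in an open hemisphere of
$S(a)$. Follow a great circle through $p$ in both directions as far as it
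stays in the face. This gives an arc shorter than a half circle, possibly a
single point, whose endpoints $u,v$ are singular. Now apply Lemma
\ref{lem:bisector} with $A=\{u,v\}$.
\end{proof}

\section{Reuleaux polyhedra}\label{sec:reuleaux}

As in \cite{MR}, which follows Sallee \cite{Sa}, a \emph{Reuleaux polyhedron}
is a standard ball polyhedron $\Phi=B(X)$ whose vertex set is $X$. In
particular $X\subset\Phi$. Its edges come in \emph{dual} pairs
\cite{KMP,MR}, and we include the short argument.

\begin{lemma}\label{lem:dual}
If $\widetilde{ab}=\tau(x)\cap\tau(y)$ is an edge of a Reuleaux polyhedron,
then $\tau(a)\cap\tau(b)$ is an edge $\widetilde{xy}$. Both edges are shorter
than a half circle.
\end{lemma}

\begin{proof}
The vertices $x$ and $y$ are at distance $1$ from $a$ and $b$, so they belong
to $\tau(a)\cap\tau(b)$. Since $\Phi$ is standard, this set is an edge
joining them. As $d(x,y)\le1$, the circle $S(x)\cap S(y)$ has diameter at
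least $\sqrt3$. Its point opposite to $a$ is therefore outside $B(a)$, and so
it is not on $\widetilde{ab}$. The same argument applies to $\widetilde{xy}$.
\end{proof}

\section{Meissner polyhedra}\label{sec:meissner}

We now recall the surgery and prove the theorem. Let $\widetilde{xy}$ and
$\widetilde{ab}$ be dual edges of a Reuleaux polyhedron $\Phi=B(X)$. For
$q\in\widetilde{ab}$, the line $xy$ divides the plane $qxy$ into two open
half-planes. Let $H_q$ be the one that does not contain $q$. Then
$$\Sigma_q=(S(q)\cap H_q)\cup\{x,y\}$$
is the shortest geodesic from $x$ to $y$ on $S(q)$. The \emph{wedge} $W(x,y)$
is the union of these arcs. It is the surface swept out when $\Sigma_a$ is
rotated into $\Sigma_b$ about the line $xy$.

\emph{Surgery} on $\widetilde{xy}$ removes the region $\Sigma(xy)$ of
$\bd\Phi$ that lies between $\Sigma_a$ and $\Sigma_b$ around this edge, and
puts $W(x,y)$ in its place. The two bounding arcs belong to the wedge, so we
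may take $\Sigma(xy)$ to be open in $\bd\Phi$.

Let $D(xy)$ be the open dihedral angle formed by the half-planes $H_q$ with
$q$ interior to $\widetilde{ab}$. Parts (a) and (c) of the next lemma are
known in substance; see \cite[Section 4]{MR}, \cite[Section 4]{Hy} and the
summary in \cite[Proposition 3.1]{MFR}. Here part (b) both yields (c) and
replaces the study of diameters.

\begin{lemma}\label{lem:dihedral}
The dihedral angle $D=D(xy)$ has the following properties.
\begin{itemize}
\item[(a)] If $p\notin D$, the largest distance from $p$ to a point of
$\widetilde{ab}$ is attained at $a$ or $b$. If $p\in D$, it is attained only
at the interior point $q$ for which $p\in H_q$.
\item[(b)] Every unit ball containing $\widetilde{xy}$ contains
$B(a)\cap B(b)\cap D$.
\item[(c)] $\bd\Phi\cap D=\Sigma(xy)\subset S(a)\cup S(b)$, and the only
singular points in this set are the interior points of $\widetilde{xy}$.
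\end{itemize}
\end{lemma}

\begin{proof}
(a) The edge $\widetilde{ab}$ lies on a circle whose axis is the line $xy$.
If $p$ is on the axis, the distance from $p$ is constant on the circle.
Otherwise it has exactly one local maximum there, at the point on the
opposite side of the axis from $p$.

(b) Choose coordinates with $x,y=(\pm s,0,0)$, $a=(0,t,-c)$ and
$b=(0,-t,-c)$, where $s,t,c>0$. Since both edges are shorter than a half
circle,
$$D=\{p : c\abs{p_2}<tp_3\},\qquad
\conv\widetilde{xy}=\{w\in B(a) : w_2=0,\ w_3\ge0\}.$$
Let $p\in B(a)\cap B(b)\cap D$. By symmetry we may assume $p_2\le0$, so the
segment $\overline{ap}$ has a point $w\in B(a)$ with $w_2=0$. The linear
function $v\mapsto cv_2+tv_3$ vanishes at $a$ and is positive at $p$, so
$w_3>0$. Thus $w\in\conv\widetilde{xy}$, and Lemma \ref{lem:bisector} applies
with $A=\widetilde{xy}$.

(c) All the balls defining $\Phi$ contain $\widetilde{xy}$. By (b), $\Phi$
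coincides with the lens $B(a)\cap B(b)$ inside the open set $D$, so the two
have the same boundary points and supporting planes there. The boundary of
the lens in $D$ consists of the interior of $\widetilde{xy}$, the piece of
$S(a)$ between this edge and $\Sigma_a$, and the piece of $S(b)$ between it
and $\Sigma_b$. This is $\Sigma(xy)$, and at each point of the two spherical
pieces the supporting plane is unique.
\end{proof}

Choose one edge from each dual pair, and let $\Sigma(\Phi)$ be the set
obtained from $\bd\Phi$ by surgery on the chosen edges. Call the other edges
\emph{kept}, and let $E$ be the union of $X$ and the kept edges.

\begin{theorem}[Montejano and Rold\'an-Pensado]\label{thm:main}
For every Reuleaux polyhedron $\Phi\subset R^3$ and every such choice,
$\Sigma(\Phi)$ is the boundary of a body of constant width $1$, namely
$M=B(E)$.
\end{theorem}

\begin{proof}
Note that $M\subset B(X)=\Phi$. Throughout, $\widetilde{xy}$ is the dual of
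$\widetilde{ab}$, and (a), (b), (c) refer to Lemma \ref{lem:dihedral}.

\emph{Step 1: $B(M)\subset M$.} Let $p\in\bd\Phi$ and let $\widetilde{ab}$ be
kept. If $p\notin\Sigma(xy)$, then $\widetilde{ab}\subset B(p)$ by (c) and
(a). If $p\in\Sigma(xy)$, then $p\in D(xy)$ is at distance $1$ from $a$ or
$b$, so by (a) it is at a larger distance from some point of
$\widetilde{ab}$. Therefore
\begin{equation}\label{eq:left}
M\cap\bd\Phi\text{ is the part of }\bd\Phi
\text{ that the surgery does not remove.}
\end{equation}
By (c), no vertex and no point of a kept edge is removed. Hence $E\subset M$,
and $B(M)\subset B(E)=M$.

\emph{Step 2: $M\subset B(M)$.} Let $p,z\in M$. We must show that
$d(p,z)\le1$. The ball $B(p)$ contains all the vertices. If it also contains
all the edges, then it contains $z$ by Lemma \ref{lem:edges}. Otherwise it
fails to contain some edge $\widetilde{ab}$, and then $p\in D(xy)$ by (a).
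This edge is not kept, because $p\in M$. So its dual is kept, which gives
$\widetilde{xy}\subset B(z)$. By (b), $p\in B(z)$.

Thus $M=B(M)$, and $M$ has constant width $1$ by Theorem
\ref{thm:classical}.

\emph{Step 3: $\bd M=\Sigma(\Phi)$.} As $E$ is compact, $\bd M$ consists of
the points of $M$ at distance $1$ from some point of $E$. In particular it
contains $M\cap\bd\Phi$. By \eqref{eq:left}, it remains to show that the
inserted wedges lie in $\bd M$ and cover $\bd M\setminus\bd\Phi$.

Let $p\in\Sigma_q$, with $q$ on a kept edge $\widetilde{ab}$. Every unit ball
centered on $E$ contains $x$ and $y$, and hence contains $p$ by Lemma
\ref{lem:bisector} applied to $\{x,y\}\subset S(q)$. Since $d(p,q)=1$, we get
$p\in\bd M$.

Conversely, let $p\in\bd M\setminus\bd\Phi$. Then $p$ is at distance less
than $1$ from every vertex, so $d(p,q)=1$ for an interior point $q$ of a kept
edge $\widetilde{ab}$. On this edge the largest distance from $p$ is attained
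at $q$ and not at $a$ or $b$. By (a), $p\in S(q)\cap H_q\subset W(x,y)$.
\end{proof}

Standardness was used only to pair the edges in Lemma \ref{lem:dual}. Such a
pairing also exists when $X$ is any set of $n\ge4$ points of diameter $1$
with $2n-2$ pairs at distance $1$, provided all points of $X$ are counted as
vertices \cite{KMP}. The same proof therefore covers the larger class of
Meissner polyhedra considered in \cite{Hy}.

\end{document}
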